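\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\hAd}{\widehat{\mathrm{Ad}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[The dimension formula for twisted conformal blocks]
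{A short proof of the dimension formula for twisted conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Kumar derived a Verlinde formula for the conformal blocks twisted by a
finite group from a conjectural vanishing theorem for Lie algebra homology. We
give a short proof which needs neither that conjecture nor tensor categories.
The twisted weights span a module over the ordinary fusion ring, and a
unitriangular branching rule shows that the twisted vacuum generates this module
and determines it. We also show that the formula can fail unless the local
choices used to label the weights are coherent. Coherent choices always exist,
and for arbitrary choices we find the missing factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Wess--Zumino--Witten model assigns a finite dimensional space of conformal
blocks to a curve whose marked points carry integrable modules of an affine Lie
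algebra. These spaces satisfy propagation and factorization \cite{TUY}, and the
Verlinde formula gives their dimension \cite{Be,Fa,Ku,Te}. When a finite group
$\Gamma$ acts on the curve and on the underlying simple Lie algebra $\fg$, one
obtains \emph{twisted conformal blocks}. Birke--Fuchs--Schweigert \cite{BFS}
predicted their dimension in special cases. Their foundations are due to
Damiolini \cite{Da} and Hong--Kumar \cite{HK1}.

In \cite[Theorem 6.9]{HK2}, Hong and Kumar state a dimension formula for any
finite $\Gamma$, with restrictions only when $\fg$ is of type $D_4$. The hard
case is a cyclic cover of $\bbP^1$ with three marked points. They treat it by
means of a Bernstein--Gelfand--Gelfand resolution, a Kac--Walton formula, the
twisted fusion rings of \cite{Ho1,Ho2}, and a conjectural twisted form of
Teleman's vanishing theorem. We prove the formula without any of these four
ingredients (Theorem \ref{main}). We quote only results that \cite{HK2} also
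takes as known: the foundations in \cite{HK1}, the ordinary Verlinde formula in
genus zero, the triviality of torsors on affine curves, and standard Lie theory.

The statement in \cite{HK2} needs one correction. Its weights are labelled by
means of a choice at each marked point, and the formula can be false if these
choices are made independently (Remark \ref{example}). In Section \ref{sec_red}
we introduce a coherence condition on the choices, show that it can always be
met, and reduce to diagram automorphisms. The reduction is the gauge
transformation of \cite[\S 3]{HK2}, carried out in the simply-connected group.
For coherent choices we obtain the formula exactly as printed. For arbitrary
choices it holds with one more character in the summand, as in the Verlinde
formula for bundles of nonzero degree \cite{BL}.

Sections \ref{sec_branch} and \ref{sec_basic} contain the simplification. By
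factorization, the three-point dimensions make the span of the twisted weights a
module over the ordinary fusion ring. A sufficiently small representation of
$\fg$ acts on the twisted vacuum by ordinary restriction to a fixed subalgebra
$\fg^\sigma$. Every twisted weight is the leading term of such a restriction
(Lemma \ref{branch}). Induction on the weight then determines the whole module
(Theorem \ref{basic}). In Section \ref{sec_general}, a single degeneration, of
the kind used in \cite[\S 4]{HK2}, gives the formula in all genera.

Hong and Kumar later proved their vanishing conjecture under a bound on the
weights and excluding triality, through a Nakano identity \cite{HK3}. They note
there that an unconditional formula follows by combining their reduction with
the work of Deshpande--Mukhopadhyay \cite{DM}. That work assumes that $\Gamma$
preserves a Borel subalgebra, and it constructs a crossed modular category using
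Huang's rigidity theorem. It also covers the cases of type $D_4$ omitted in
\cite{HK2} and here. Twisted Verlinde formulas for vertex operator algebras
appear in \cite{DL,JS}. The module structure used below, and its connection with
branching rules, are familiar in conformal field theory \cite{GG,PZ,QRS,Wa}. Our
contribution is the observation that the untruncated branching rule at the
vacuum already determines the module.

\section{Preliminaries}

\subsection{Kac--Moody theory}

Let $G$ be the simply-connected complex group with Lie algebra $\fg$, and let
$Z$ be its center. Fix a pinning $\fh\subset\fb\subset\fg$, with maximal torus
$T$ and Weyl group $W$, and write $\ee(x)=\exp(2\pi\mathrm{i}x)\in T$ for
$x\in\fh$. We view $\Out(\fg)$ as the group of diagram automorphisms and set
$\hat G=G\rtimes\Out(\fg)$, so that $\Aut(\fg)=\hat G/Z$. The invariant form is
normalized by $\langle\theta,\theta\rangle=2$ for the highest root $\theta$.
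\emph{A level $c\geq1$ is fixed throughout.} We put $k=c+\check h$, where
$\check h$ is the dual Coxeter number of $\fg$.

Let $\gamma\in\Aut(\fg)$ satisfy $\gamma^m=1$, and put
$\epsilon=e^{2\pi\mathrm{i}/m}$. The twisted affine algebra $\hat L(\fg,\gamma)$
is the central extension of $\{X\in\fg((u)) : X(\epsilon u)=\gamma X(u)\}$ by
$\bbC C$ with cocycle $m^{-1}\Res\langle dX,Y\rangle$. It is unchanged when
$(m,u)$ is replaced by $(nm,u^{1/n})$. Its integrable highest weight modules
$\sH(\lambda)$ of level $c$ are indexed by a finite set $D_{c,\gamma}$ of
weights of $\fg^\gamma$. Here $\lambda$ is the highest weight of the irreducible
$\fg^\gamma$-module killed by the terms of positive degree in $u$. For
$\gamma=1$ this set is $D_c=\{\nu\text{ dominant}:\nu(\check\theta)\leq c\}$. We
write $V(\nu)$ and $\chi_\nu$ for a finite dimensional irreducible module and
its character, and $\nu^*$ for the highest weight of its dual.

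If $F\in(G/Z)(\bbC((u)))$ satisfies $F(\epsilon u)=\gamma F(u)\gamma'^{-1}$,
then
\begin{equation}\label{gauge}
\hAd_F(X)=\Ad_F X+m^{-1}\Res\langle F^{-1}dF,X\rangle\,C,\qquad \hAd_F(C)=C,
\end{equation}
defines an isomorphism $\hat L(\fg,\gamma')\to\hat L(\fg,\gamma)$, and
$\hAd_{FF'}=\hAd_F\hAd_{F'}$. In the following form of Faltings' lemma it is
essential that $G$ be simply-connected.

\begin{proposition}[{\cite[Proposition 10.2]{HK1}}]\label{faltings}
If $g\in G(\bbC((u)))$ satisfies $g(\epsilon u)=\gamma(g(u))$, then each
$\sH(\lambda)$, $\lambda\in D_{c,\gamma}$, is isomorphic to its pull-back by
$\hAd_g$.
\end{proposition}

\subsection{Twisted conformal blocks}\label{sec_blocks}

Let a finite group $\Gamma$ act faithfully on a smooth connected projective
curve $\Sigma$, and let $\phi:\Gamma\to\Aut(\fg)$ be a homomorphism. Take points
$\vec p=(p_1,\dots,p_s)$, $s\geq1$, in distinct orbits. \emph{We always assume
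that $\Gamma$ acts freely on $\Sigma^*=\Sigma\setminus\Gamma\cdot\vec p$.} Bars
denote quotients by $\Gamma$, and $\bar g$ is the genus of $\bar\Sigma$. The
stabilizer of $p_i$ is cyclic, of order $m_i$. Its generator $\gamma_i$ acting
on the tangent line by $e^{2\pi\mathrm{i}/m_i}$ is the \emph{ramification type}
at $p_i$. For $\lambda_i\in D_{c,\phi(\gamma_i)}$, the space of twisted covacua
is the space of coinvariants
\[
\sV_{\Sigma,\Gamma,\phi}(\vec p,\vec\lambda)
=\bigl(\sH(\lambda_1)\otimes\cdots\otimes\sH(\lambda_s)\bigr)_{\fg[\Sigma^*]^\Gamma},
\]
where equivariant maps $\Sigma^*\to\fg$ act through their expansions in
equivariant parameters at the $p_i$. The space of twisted conformal blocks is
its dual.

We use three immediate consequences of the definition.
\begin{enumerate}
\item[(a)] Dividing $\Sigma$ and $\Gamma$ by a normal subgroup contained in
$\ker\phi$ changes none of the Lie algebras involved, and so does not change
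$\sV$.
\item[(b)] An unramified point $p$ with weight $\nu$ may be replaced by
$\gamma p$, provided that $\nu$ is translated by the image of $\gamma$ in
$\Out(\fg)$.
\item[(c)] The definition extends to disconnected curves, and gives a tensor
product over the components of the quotient. A component over which the cover is
trivial contributes the ordinary covacua of one sheet.
\end{enumerate}

\begin{theorem}[{\cite[Theorems 4.3, 5.4 and 8.9]{HK1}}]\label{foundations}
Suppose that $\Gamma$ is cyclic.
\begin{enumerate}
\item \textup{(Propagation)} For $q\in\Sigma^*$ and $\nu\in D_c$,
\[
\sV_{\Sigma,\Gamma,\phi}\bigl((\vec p,q),(\vec\lambda,\nu)\bigr)\simeq
\bigl(\sH(\lambda_1)\otimes\cdots\otimes\sH(\lambda_s)\otimes V(\nu)\bigr)_{\fg[\Sigma^*]^\Gamma},
\]
where the action on $V(\nu)$ is by evaluation at $q$. In particular, unramified
points of weight $0$ may be added freely.
\item \textup{(Factorization)} Pinch disjoint simple closed curves in
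$\bar\Sigma^*$ so as to obtain a stable pointed curve with a marked point on
each component. Let $\Sigma'$ be the normalization of the resulting stable
degeneration of $\Sigma$. Choose one node in each orbit of nodes, with branches
$q_j',q_j''\in\Sigma'$. Then
\[
\dim\sV_{\Sigma,\Gamma,\phi}(\vec p,\vec\lambda)=\sum_{\vec\xi}
\dim\sV_{\Sigma',\Gamma,\phi}\bigl((\vec p,\vec q\,',\vec q\,''),
(\vec\lambda,\vec\xi,\vec\xi^{\,*})\bigr),
\]
where $\xi_j$ runs over the weights of level $c$ at $q_j'$.
\end{enumerate}
\end{theorem}

Part (2) combines factorization on the nodal curve with local freeness over the
Hurwitz stack. See \cite{BR} for the degeneration itself.

\subsection{The ordinary Verlinde formula}

Let $T_c$ be the group of $t\in T$ with $e^{k\alpha}(t)=1$ for all long roots
$\alpha$. An element of $T$ is \emph{regular} if its stabilizer in $W$ is
trivial. Since $G$ is simply-connected, this means that no root takes the value
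$1$ on it. Put
\[
A=T_c^{reg}/W,\qquad \Delta=\prod_{\alpha}(e^\alpha-1),\qquad
\omega=\Delta/|T_c|,
\]
the product being over all roots. Let $N_0(\nu_1,\dots,\nu_n)$ be the dimension
of the ordinary covacua on $\bbP^1$.

\begin{theorem}[{\cite{Fa,Te}; see \cite[\S 4.2]{Ku}}]\label{verlinde}
The $\chi_\nu$, $\nu\in D_c$, form an orthonormal basis of the functions on $A$
for the product $\sum_{t\in A}\omega(t)f(t)\overline{f'(t)}$, and
\[
N_0(\nu_1,\dots,\nu_n)=\sum_{t\in A}\omega(t)\chi_{\nu_1}(t)\cdots\chi_{\nu_n}(t).
\]
\end{theorem}

Since $\chi_{\xi^*}=\overline{\chi_\xi}$ on $A$, it follows that, on $A$,
\begin{equation}\label{fusion}
\chi_\nu\chi_{\nu'}=\sum_{\xi\in D_c}N_0(\nu,\nu',\xi^*)\chi_\xi,
\qquad
\sum_{\xi\in D_c}\chi_\xi(t)\chi_{\xi^*}(t')=\frac{\delta_{t,t'}}{\omega(t)}.
\end{equation}

\section{Reduction to diagram automorphisms}\label{sec_red}

\subsection{Coherent presentations}

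Let $\psi:\Gamma\to\Out(\fg)$ be induced by $\phi$, and put
$\tau_i=\psi(\gamma_i)$. A \emph{presentation} at $p_i$ is a pair
$(\kappa_i,h_i)\in G\times\fh^{\tau_i}$ such that
\[
\hat\gamma_i:=\kappa_i\,\ee(h_i/m_i)\,\tau_i\,\kappa_i^{-1}\in\hat G
\]
lifts $\phi(\gamma_i)$. Presentations exist by \cite[Proposition 8.1]{Ka}, and
$h_i$ is a coweight because $\gamma_i^{m_i}=1$. A presentation gives an
isomorphism
\[
\hAd_{\kappa_iu^{h_i}}:\hat L(\fg,\tau_i)\to\hat L(\fg,\phi(\gamma_i)).
\]
This takes root spaces to root spaces and changes the sign of only finitely many
roots. Hence it pulls $\sH(\lambda_i)$ back to an integrable highest weight
module $\sH(\tilde\lambda_i)$, with $\tilde\lambda_i\in D_{c,\tau_i}$. This is
the labelling of \cite[\S 3.2]{HK2}, where $h_i/m_i$ is taken in the fundamental
alcove. Even then, $\tilde\lambda_i$ depends on the presentation.

Let $\Pi=\pi_1(\bar\Sigma^*)$ and let $\pi:\Pi\to\Gamma$ be the monodromy.
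Choose a small positive loop $\eta_i$ around $\bar p_i$, joined to the base
point by a path whose lift to $\Sigma$ leads to $p_i$. Then
$\pi(\eta_i)=\gamma_i$.

\begin{definition}
Presentations at $p_1,\dots,p_s$ are \emph{coherent} if $\phi\circ\pi$ lifts to
a homomorphism $\hat\phi:\Pi\to\hat G$ such that each $\hat\phi(\eta_i)$ is
conjugate to $\hat\gamma_i$ under $Z$.
\end{definition}

For instance, all presentations are coherent if $Z=1$, and the presentations
$(1,0)$ are coherent if $\phi=\psi$.

\begin{lemma}\label{coherent}
Any presentations at $p_2,\dots,p_s$ can be completed to a coherent family by a
presentation at $p_1$.
\end{lemma}

\begin{proof}
The group $\Pi$ has a free basis containing a conjugate $w_i^{-1}\eta_iw_i$ for
each $i\geq2$. Send this element to $b_i^{-1}\hat\gamma_ib_i$, where
$b_i\in\hat G$ lifts $\phi\pi(w_i)$, and lift $\phi\pi$ arbitrarily on the rest
of the basis. The resulting $\hat\phi$ has the required property for $i\geq2$.

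Take any presentation $(\kappa_1,h_1)$ at $p_1$. Then
$\hat\phi(\eta_1)=z\hat\gamma_1$ with $z\in Z$. As
$\fh=\fh^{\tau_1}\oplus(1-\tau_1)\fh$, we can write
$z=y\,\ee(x)\,\tau_1(y)^{-1}$ with $y\in T$ and $x\in\fh^{\tau_1}$. The
presentation $(\kappa_1y,\,h_1+m_1x)$ yields $z\hat\gamma_1$.
\end{proof}

\subsection{Reduction theorem}

Put $\tilde\Gamma=\psi(\Gamma)$ and $\tilde\Sigma=\Sigma/\ker\psi$, and let
$\tilde p_i\in\tilde\Sigma$ be the image of $p_i$. We use the following theorem
of Steinberg \cite{St} and Harder \cite{Ha} (see also \cite{He}): \emph{every
torsor under a semisimple simply-connected group scheme over a smooth affine
complex curve is trivial.}

\begin{theorem}\label{reduction}
For coherent presentations,
$\sV_{\Sigma,\Gamma,\phi}(\vec p,\vec\lambda)\simeq
\sV_{\tilde\Sigma,\tilde\Gamma,\mathrm{id}}(\vec{\tilde p},\vec{\tilde\lambda})$.
\end{theorem}

\begin{proof}
Multiplying $\kappa_i$ by an element of $Z$ does not change $\tilde\lambda_i$,
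so we may assume $\hat\phi(\eta_i)=\hat\gamma_i$. The image of $(\pi,\hat\phi)$
is finite. By (a) of Section \ref{sec_blocks} we may pass to the Galois cover
which it defines, marking the points reached by the chosen paths and multiplying
$h_i$ and $m_i$ by the same integer. Now $\hat\phi$ is defined on $\Gamma$, and
$\hat\phi(\gamma_i)=\hat\gamma_i$. In particular
$\ee(h_i)=1$, so $u^{h_i}$ is a loop in $G$.

The local $G$-valued solutions of
\[
F(\gamma p)=\hat\phi(\gamma)F(p)\psi(\gamma)^{-1}\qquad(\gamma\in\Gamma)
\]
form a torsor on $\bar\Sigma^*$ under the group scheme
$(\Sigma^*\times G)/\Gamma$ defined by $\psi$. So there is a regular solution
$F:\Sigma^*\to G$. The map $\Ad_F$ is an isomorphism from the $\psi$-equivariant
to the $\phi$-equivariant maps $X:\Sigma^*\to\fg$. The form
$\langle F^{-1}dF,X\rangle$ is $\Gamma$-invariant, so the central terms in
\eqref{gauge} at the points $p_i$ add up to
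\[
|\Gamma|^{-1}\sum_{q\in\Sigma}\Res_q\langle F^{-1}dF,X\rangle=0.
\]
Thus $\sV_{\Sigma,\Gamma,\phi}(\vec p,\vec\lambda)$ is the space of covacua for
$\psi$ of the modules $\sH(\lambda_i)$ pulled back by $\hAd_F$.

At $p_i$, write $F=\kappa_iu^{h_i}g_i$ with $g_i\in G(\bbC((u)))$. The equation
for $F$ gives $g_i(e^{2\pi\mathrm{i}/m_i}u)=\tau_i(g_i(u))$. By Proposition
\ref{faltings}, the pull-back of $\sH(\lambda_i)$ is $\sH(\tilde\lambda_i)$.
Dividing by $\ker\psi$ finishes the proof.
\end{proof}

\section{A branching rule for twisted conformal blocks}\label{sec_branch}

\subsection{Standard automorphisms}\label{sec_standard}

Let $\tau$ be a diagram automorphism of order $r>1$. Following \cite{HK2}, its
\emph{standard automorphism} is $\sigma=\tau$, except in type $A_{2n}$. There
$\sigma=\tau\circ\Ad\ee(h/4)$, where $h$ is the sum of the two middle
fundamental coweights. The fixed subalgebras are as follows.
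\[
\begin{array}{|c|c|c|c|c|c|}\hline
(\fg,r)&(A_{2n-1},2)&(A_{2n},2)&(D_{n+1},2)&(D_4,3)&(E_6,2)\\\hline
\fg^\tau&C_n&B_n&B_n&G_2&F_4\\\hline
\fg^\sigma&C_n&C_n&B_n&G_2&F_4\\\hline
\end{array}
\]
Both have Cartan subalgebra $\fh^\sigma=\fh^\tau$ and Weyl group $W^\sigma$.
This group contains $-1$, so their finite dimensional modules are self-dual.
Positivity for $\fg^\sigma$ refers to $\fb^\sigma$. Let $P_\sigma$ be its weight
lattice and $\rho_\sigma$ its half sum of positive roots. Let
$\check\theta_\sigma$ be its highest coroot, except that
$\check\theta_\sigma=2\check\theta$ in type $A_{2n}$. We recall three standard
facts from \cite[\S\S 6.1--6.6 and 8.3]{Ka}.

\begin{enumerate}
\item[(K1)] The simple coroots of $\fg^\sigma$ are the sums over the
$\tau$-orbits of simple coroots of $\fg$, and $\check\theta$ is a coroot of
$\fg^\sigma$. Every root of $\fg^\sigma$ is the restriction of a root of $\fg$.
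Every positive root of $\fg$ restricts to a positive root of $\fg^\sigma$ or to
half of one.
\item[(K2)] The algebra $\hat L=\fg[u,u^{-1}]^\tau\oplus\bbC C$ has Chevalley
generators $e_j=x_ju^{d_j}$ and $f_j=y_ju^{-d_j}$, $0\leq j\leq\ell$. Here
$(x_j,H_j,y_j)$ is an $\mathfrak{sl}_2$-triple of $\tau$-eigenvectors with
$H_j\in\fh^\sigma$. The triples with $j\geq1$ are Chevalley generators of
$\fg^\sigma$. The element $w_\sigma\in W^\sigma$ taking their positive system to
that of $\fb^\sigma$ takes $-H_0$ to $\check\theta_\sigma$.
\item[(K3)] Let $M$ be the restriction of the root lattice of $\fg$ to
$\fh^\sigma$. Then $W^\sigma\ltimes kM$ acts on $P_\sigma\otimes\bbR$ as a
reflection group with alcove
$\{x\text{ dominant}:x(\check\theta_\sigma)\leq k\}$. Moreover
$\rho_\sigma(\check\theta_\sigma)=\check h-1$.
\end{enumerate}

For $\lambda\in D_{c,\tau}$, let $n_j(\lambda)$ be the eigenvalue of $[e_j,f_j]$
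on the highest weight vector of $\sH(\lambda)$. The \emph{twisted vacuum}
$\lambda_\circ\in D_{c,\tau}$ is the weight with
$(n_0,\dots,n_\ell)=(c,0,\dots,0)$. Put
$\lambda^\dagger=w_\sigma(\lambda-\lambda_\circ)$. This weight takes the values
$n_1(\lambda),\dots,n_\ell(\lambda)$ on the simple coroots of $\fg^\sigma$, and
$n_0(\lambda)=c-\lambda^\dagger(\check\theta_\sigma)$. So
$\lambda\mapsto\lambda^\dagger$ is a bijection from $D_{c,\tau}$ onto
\[
D_{c,\sigma}=\{x\in P_\sigma\text{ dominant}: x(\check\theta_\sigma)\leq c\}.
\]
It preserves Dynkin labels, as does the identification used in \cite{HK2}.
Outside type $A_{2n}$ we simply have $\lambda_\circ=0$ and
$\lambda^\dagger=\lambda$. In all cases $D_{c,\tau^{-1}}=D_{c,\tau}$, with the
same map $\dagger$.

\subsection{Three marked points}

Let $\tau$ act on $\bbP^1$ by $u\mapsto e^{2\pi\mathrm{i}/r}u$. For
$\lambda,\mu\in D_{c,\tau}$ and $\nu\in D_c$, let $N(\lambda,\mu,\nu)$ be the
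dimension of the twisted covacua with these weights at $0,\infty,1$. Up to
equivariant isomorphism, this is the only connected $\langle\tau\rangle$-cover
of $\bbP^1$ with two ramified points, of types $\tau$ and $\tau^{-1}$, and one
further marked point. The next lemma is the classical argument of
Parthasarathy--Ranga Rao--Varadarajan \cite{PRV}, applied to $\hat L$.

\begin{lemma}\label{prv}
The number $N(\lambda,\mu,\nu)$ is the dimension of the $\fh^\sigma$-weight
space of weight $\mu-\lambda$ in
\[
V(\nu)\Big/\sum_{j=0}^{\ell}y_j^{\,n_j(\lambda)+1}V(\nu).
\]
In particular, $N(\lambda,\mu,0)=\delta_{\lambda,\mu}$ and
$N(\lambda,\mu,\tau\nu)=N(\lambda,\mu,\nu)$.
\end{lemma}

\begin{proof}
Put $V=V(\nu)$, $n_j=n_j(\lambda)$ and $n_j'=n_j(\mu)$. By propagation, we must
compute the $\hat L$-coinvariants of $\sH(\lambda)\otimes\sH(\mu)\otimes V$,
where the factors have levels $c,-c,0$. The factor at $\infty$ is an integrable
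lowest weight module for $\hat L$. Its lowest weight on $\fh^\sigma$ is $-\mu$,
because $-1\in W^\sigma$.

First replace the two infinite dimensional factors by the Verma modules
$\hat M^+$ and $\hat M^-$ which cover them, and let $v$ be the tensor product of
their generators. The module $\hat M^+$ is induced from the Borel subalgebra of
$\hat L$, and $\hat M^-$ is free of rank one over the enveloping algebra of the
subalgebra generated by the $e_j$. Hence $x\mapsto v\otimes x$ identifies the
coinvariants with $V_{\mu-\lambda}$, viewed as a quotient of $V$.

The tensor product of a highest and a lowest weight module is generated by the
product of their generators. So by \cite[Corollary 10.4]{Ka}, the kernel of
$\hat M^+\otimes\hat M^-\to\sH(\lambda)\otimes\sH(\mu)$ is generated by the
vectors $f_j^{n_j+1}v$ and $e_j^{n_j'+1}v$. We must therefore divide
$V_{\mu-\lambda}$ by its intersections with $y_j^{n_j+1}V$ and
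$x_j^{n_j'+1}V$. Since $(\mu-\lambda)(H_j)=n_j'-n_j$, these two intersections
coincide: each is the part lying in the $\mathfrak{sl}_2$-summands of highest
weight at least $n_j+n_j'+2$. This proves the formula. It is invariant under
$\nu\mapsto\tau\nu$ because $\tau$ fixes $\fh^\sigma$ and rescales each $y_j$.
\end{proof}

Let $\check\rho\in\fh^\sigma$ be the half sum of the positive coroots of $\fg$.
For $\xi,\mu\in D_{c,\tau}$, write $\xi<\mu$ if
$\xi^\dagger(\check\rho)<\mu^\dagger(\check\rho)$.

\begin{lemma}\label{branch}
For every $\mu\in D_{c,\tau}$ there is a $\nu\in D_c$ such that
\[
V(\nu)|_{\fg^\sigma}\simeq
\bigoplus_{\xi\in D_{c,\tau}}V(\xi^\dagger)^{\oplus N(\lambda_\circ,\xi,\nu)},
\]
where $\xi=\mu$ occurs exactly once and every other summand has $\xi<\mu$.
\end{lemma}

\begin{proof}
By (K1), the fundamental weights of $\fg$ restrict onto those of $\fg^\sigma$.
So some dominant weight $\nu$ of $\fg$ restricts to $\mu^\dagger$. Also by (K1),
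$\check\theta_\sigma$ is dominant for $\fg$, and
$\check\theta_\sigma-\check\theta$ is a sum of positive coroots. Thus
$\nu(\check\theta)\leq\nu(\check\theta_\sigma)\leq c$, so $\nu\in D_c$, and all
eigenvalues of $\check\theta_\sigma$ on $V(\nu)$ are at most $c$.

It follows that every $\fg^\sigma$-summand of $V(\nu)$ has highest weight in
$D_{c,\sigma}$. The highest weight vector of $V(\nu)$ generates a copy of
$V(\mu^\dagger)$, and all other weights are smaller on $\check\rho$.

Since $-H_0$ is conjugate to $\check\theta_\sigma$, the bound on the eigenvalues
also gives $y_0^{c+1}V(\nu)=0$. By Lemma \ref{prv}, $N(\lambda_\circ,\xi,\nu)$
is then the dimension of the weight space of weight $\xi-\lambda_\circ$ in
$V(\nu)/\sum_{j\geq1}y_jV(\nu)$. This is the multiplicity of $V(\xi^\dagger)$ in
$V(\nu)$.
\end{proof}

\section{Verlinde formula for twisted conformal blocks}

\subsection{The basic case}\label{sec_basic}

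By (K1), the fixed torus $T^\sigma$ is a maximal torus of the simply-connected
group with Lie algebra $\fg^\sigma$. Put
\[
T_c^\sigma=T_c\cap T^\sigma,\qquad A_\sigma=T_c^{\sigma,reg}/W^\sigma,\qquad
\Delta_\sigma=\prod_\alpha(e^\alpha-1),\qquad
\omega_\sigma=\Delta_\sigma/|T_c^\sigma|,
\]
where regularity and roots now refer to $\fg^\sigma$. The character group of
$T_c^\sigma$ is $P_\sigma/kM$. The following lemma is known \cite{Ho1,Ho2}. We
include a proof, modelled on the untwisted case \cite{Be}.

\begin{lemma}\label{characters}
\begin{enumerate}
\item The inclusion $T^\sigma\subset T$ identifies $A_\sigma$ with the set of
fixed points of $\tau$ in $A$.
\item The $\chi_{\mu^\dagger}$, $\mu\in D_{c,\tau}$, are real on $A_\sigma$, and
form an orthonormal basis of the functions on $A_\sigma$ for the product
$\sum_t\omega_\sigma(t)f(t)\overline{f'(t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
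(1) By the description of the roots in (K1), the two notions of regularity agree
on $T^\sigma$. If $t$ and $wt$ are regular and $\tau$-fixed, then
$\tau(w)t=wt$, so $w\in W^\sigma$. Thus $A_\sigma$ embeds in $A$. A class in $A$
contains $\ee(x)$ for a unique $x$ in the fundamental alcove of $G$. That alcove
is $\tau$-stable, so a fixed class has a fixed representative.

(2) The $W^\sigma$-antisymmetric functions on $T_c^\sigma$ are spanned by the
$J_x=\sum_{w}\mathrm{sgn}(w)e^{wx}$, $x\in P_\sigma$. Up to sign, $J_x$ depends
only on the orbit of $x$ under $W^\sigma\ltimes kM$, and it vanishes if $x$ lies
on a wall. By (K3), the remaining orbits are free and are represented by the
points $\mu^\dagger+\rho_\sigma$. The characters
$e^{w(\mu^\dagger+\rho_\sigma)}$ of $T_c^\sigma$ are therefore distinct. So the
$J_{\mu^\dagger+\rho_\sigma}$ form an orthogonal basis of the antisymmetric
functions, each of squared norm $|W^\sigma||T_c^\sigma|$. These functions vanish
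off $T_c^{\sigma,reg}$. Now divide by $J_{\rho_\sigma}$, using Weyl's character
formula and $|J_{\rho_\sigma}|^2=\Delta_\sigma$. The characters are real because
$-1\in W^\sigma$.
\end{proof}

We can now prove \cite[Theorem 6.5]{HK2} without its vanishing hypothesis.

\begin{theorem}\label{basic}
For $\lambda,\mu\in D_{c,\tau}$ and $\nu\in D_c$,
\[
N(\lambda,\mu,\nu)=\sum_{t\in A_\sigma}\omega_\sigma(t)\,
\chi_{\lambda^\dagger}(t)\chi_{\mu^\dagger}(t)\chi_\nu(t).
\]
\end{theorem}

\begin{proof}
Add a fourth point near $1$, with weight $\nu'\in D_c$. We apply factorization
twice, pinching either a circle which separates $(\lambda,\nu)$ from
$(\nu',\mu)$, or a small circle around $(\nu,\nu')$. This gives
\[
\sum_{\xi\in D_{c,\tau}}N(\lambda,\xi,\nu)N(\xi,\mu,\nu')
=\sum_{\xi\in D_c}N_0(\nu,\nu',\xi^*)N(\lambda,\mu,\xi).
\]
Let $R$ be the vector space with basis $[\lambda]$, $\lambda\in D_{c,\tau}$. By
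this identity and \eqref{fusion}, the rule
\[
\chi_\nu\cdot[\lambda]=\sum_{\mu}N(\lambda,\mu,\nu)[\mu]
\]
makes $R$ a module over the ring of functions on $A$. By Lemma \ref{prv}, the
module is unital, and $f$ and $f\circ\tau$ act alike. If $\tau t\neq t$, the
indicator function $1_t=1_t1_t$ therefore acts as $1_t1_{\tau t}=0$. So $R$ is a
module over the functions on $A_\sigma$.

We claim that
\begin{equation}\label{cyclic}
\chi_{\mu^\dagger}\cdot[\lambda_\circ]=[\mu]\qquad\text{for all }\mu\in D_{c,\tau}.
\end{equation}
Indeed, for the weight $\nu$ attached to $\mu$ in Lemma \ref{branch},
\[
\sum_\xi N(\lambda_\circ,\xi,\nu)\,\chi_{\xi^\dagger}\cdot[\lambda_\circ]
=\chi_\nu\cdot[\lambda_\circ]
=\sum_\xi N(\lambda_\circ,\xi,\nu)\,[\xi].
\]
The terms with $\xi<\mu$ cancel by induction, and \eqref{cyclic} remains.

By \eqref{cyclic} and Lemma \ref{characters}, the module map
$f\mapsto f\cdot[\lambda_\circ]$ takes a basis to a basis, so it is an
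isomorphism. Hence
$\chi_\nu\chi_{\lambda^\dagger}=\sum_\mu N(\lambda,\mu,\nu)\chi_{\mu^\dagger}$
on $A_\sigma$, for all $\lambda$ and $\nu$. Take the inner product with
$\chi_{\mu^\dagger}$.
\end{proof}

\subsection{General $\Gamma$-curves}\label{sec_general}

We return to the setting of Section \ref{sec_red}. The following is
\cite[Assumption 6.8]{HK2}, given our convention that $\Gamma\cdot\vec p$
contains every ramified point.

\begin{assumption}\label{assumption}
The group $\tilde\Gamma=\langle\tau\rangle$ is cyclic. For some $a\geq0$ and
some ordering of the points, $\tau_{2j}=\tau_{2j-1}^{-1}\neq1$ for
$1\leq j\leq a$, and $\tau_i=1$ for $i>2a$.
\end{assumption}

This is automatic unless $\fg$ is of type $D_4$. Let $\sigma$ be the standard
automorphism of $\tau$, with $\sigma=1$ and $A_\sigma=A$ if $\tau=1$. Given
presentations, we write $\lambda_i^\dagger$ for the weight
$(\tilde\lambda_i)^\dagger$ of $\fg^\sigma$ if $i\leq2a$, and for the weight
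$\tilde\lambda_i$ of $\fg$ if $i>2a$. Put
$\chi_{\vec\lambda^\dagger}=\prod_i\chi_{\lambda_i^\dagger}$.

To handle arbitrary presentations, mark one more point $p_0\in\Sigma^*$. By
Lemma \ref{coherent}, some presentation at $p_0$ makes the whole family
coherent. Its element $z=\hat\gamma_0$ lies in $Z$, and we call it a
\emph{defect} of the given presentations. It is read off by lifting the defining
relation of the fundamental group to $\hat G$. Write $z=\ee(h_z)$, where $h_z$
is zero or a dominant minuscule coweight, and put
$\nu_z=c\langle h_z,\cdot\rangle\in D_c$.

\begin{theorem}\label{main}
Let $\Gamma$ be any finite group, and suppose that Assumption \ref{assumption}
holds.
\begin{enumerate}
\item For coherent presentations, which always exist,
\begin{equation}\label{formula}
\dim\sV_{\Sigma,\Gamma,\phi}(\vec p,\vec\lambda)=
\frac{|T_c|^{\bar g-1+a}}{|T_c^\sigma|^{a}}
\sum_{t\in T_c^{\sigma,reg}/W^\sigma}
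\frac{\chi_{\vec\lambda^\dagger}(t)\,\Delta_\sigma(t)^a}{\Delta(t)^{\bar g-1+a}}.
\end{equation}
\item For arbitrary presentations with defect $z$, the same formula holds with
$\chi_{\vec\lambda^\dagger}$ replaced by $\chi_{\nu_z}\chi_{\vec\lambda^\dagger}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{reduction} we may assume that $\Gamma=\langle\tau\rangle$
acts by diagram automorphisms and that $\lambda_i=\tilde\lambda_i$. As
$|\Gamma|\leq3$, we may order each pair so that $\tau_{2j-1}=\tau$. By
propagation we may add three unramified points of weight $0$.

Choose in $\bar\Sigma$ mutually disjoint subsurfaces: $\bar g$ one-holed tori
without marked points, and $a$ discs, the $j$-th containing exactly the marked
points $\bar p_{2j-1}$ and $\bar p_{2j}$. A homomorphism from $\bbZ^2$ to a
cyclic group kills a primitive vector. So each torus contains a nonseparating
simple closed curve with trivial monodromy. Pinch these curves and the
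boundaries of the discs.

The normalized quotient consists of a central sphere and $a$ further spheres.
Each of the latter carries the cover of Theorem \ref{basic}. Over the central
sphere the cover is unramified, hence trivial. Fix one of its sheets. The $j$-th
nonseparating node joins this sheet to its translate by some $\beta_j\in\Gamma$.
If $a=0$, the $\beta_j$ generate $\Gamma$, because $\Sigma$ is connected.

Apply factorization, move all points over the central sphere to the fixed sheet,
and use Theorem \ref{verlinde} there. The dimension becomes
$\sum_{t\in A}\omega(t)\Phi(t)$, where $\Phi(t)$ is the product of the following
factors.
\begin{itemize}
\item Each $p_i$ with $i>2a$ contributes $\chi_{\lambda_i}(\beta t)$, for some
$\beta\in\Gamma$ determined by its sheet.
\item The $j$-th nonseparating node contributes
$\sum_{\xi}\chi_\xi(t)\chi_{\xi^*}(\beta_jt)$. By \eqref{fusion}, this is
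$\omega(t)^{-1}$ if $\beta_jt=t$, and $0$ otherwise.
\item The $j$-th disc contributes
$\sum_\nu N(\lambda_{2j-1},\lambda_{2j},\nu^*)\chi_\nu(t)$. By Theorem
\ref{basic} and \eqref{fusion}, this is
$\omega_\sigma(t)\omega(t)^{-1}
\chi_{\lambda_{2j-1}^\dagger}(t)\chi_{\lambda_{2j}^\dagger}(t)$ if
$t\in A_\sigma$, and $0$ otherwise.
\end{itemize}
Whether or not $a=0$, the product vanishes unless $\Gamma$ fixes $t$, that is,
unless $t\in A_\sigma$. So the dimension is
\[
\sum_{t\in A_\sigma}\omega(t)^{1-\bar g-a}\,\omega_\sigma(t)^a\,
\chi_{\vec\lambda^\dagger}(t),
\]
which is \eqref{formula}.

(2) Give $p_0$ the weight $0$. A coherent family at $\vec p$ stays coherent when
we add the presentation $(1,0)$ at $p_0$. So by (1), adding $p_0$ does not
change the dimension.

Now use the given presentations at $\vec p$ and the presentation $(1,h_z)$ at
$p_0$. This family is coherent by the definition of $z$. Since
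$0\leq\alpha(h_z)\leq1$ for all positive roots $\alpha$, the map
$\hAd_{u^{h_z}}$ sends the raising Chevalley generators into $\fg[[u]]$, which
kills the vacuum vector. It sends $H\in\fh$ to $H+\langle h_z,H\rangle C$. Hence
it pulls $\sH(0)$ back to $\sH(\nu_z)$, and (1) gives the result.
\end{proof}

\begin{remark}\label{example}
Formula \eqref{formula} is the formula of \cite[Theorem 6.9]{HK2}, which is
stated there without a coherence condition. The elliptic model of Kuroki--Takebe
\cite{KT} shows that some condition is necessary. Let
$\Gamma=(\bbZ/2\bbZ)^2$ act on an elliptic curve $\Sigma$ by translations, and
on $\fg=\mathfrak{sl}_2$ through the Klein four-group in $PGL_2$. Mark one
point, with weight $0$ and presentation $(1,0)$. Then $\bar g=1$, $a=0$ and
$\sigma=1$, so the right side of \eqref{formula} is $|A|=c+1$.

On the other hand, $\fg$ is the sum of the three nontrivial characters of
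$\Gamma$. These define nontrivial line bundles of degree zero on $\bar\Sigma$,
which have no cohomology. Therefore
$\fg((u))=\fg[\Sigma^*]^\Gamma\oplus\fg[[u]]$. So the vacuum vector generates
$\sH(0)$ over $\fg[\Sigma^*]^\Gamma$, and the dimension is at most $1$.

Lifts to $SL_2$ of two generators of $\Gamma$ anticommute, so the defect is
$-1$. Theorem \ref{main}(2) gives the dimension $\sum_{j=0}^{c}(-1)^j$, which is
$1$ for even $c$ and $0$ for odd $c$. The discrepancy arises in the proof of
\cite[Theorem 3.3]{HK2}, where Proposition \ref{faltings} is applied to loops in
the adjoint group. Such loops can permute the modules $\sH(\lambda)$.
\end{remark}

\end{document}
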